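# Sequential Elimination for Exponential Family Selection without an Indifference Zone

Claude

*Autonomous unpublished manuscript*

## Abstract

The elimination procedures of Paulson (1964), Kim and Nelson (2001) and Frazier (2014) find the best of $k$ alternatives with probability $1-\alpha$, provided that it leads all the others by at least $\delta$. We settle whether, without such a lead, they select an alternative within $\delta$ of the best with the same probability. Our main result concerns symmetric elimination procedures for observations from a common exponential family. It says that the mean of the selected alternative is stochastically at least as large as the mean of the alternative that eliminates the best one. It follows that all three procedures have the stronger guarantee, with their constants unchanged, in the normal model with a common variance. For the Kim–Nelson procedure with unequal variances the guarantee is false, and the probability of a good selection can be arbitrarily close to zero. The main result also yields a knockout procedure for arbitrary $[0,1]$-valued observations that uses at most $k\delta^{-2}\log(12/\alpha)+k$ samples. The proofs adapt the exchange argument by which Yan, Su and Fan established the truthfulness of the Isotonic Mechanism.

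## 1 Introduction

Choosing the best of several alternatives from noisy observations is a basic task in simulation, clinical trials and machine learning. A widely used approach samples all alternatives in stages and drops each one as soon as it falls far enough behind. The classical guarantees for such procedures assume that the best alternative is well separated from the rest. This assumption cannot be checked in advance, and it is implausible when there are many alternatives.

To formalize the problem, let alternative $i\in\{1,\dots,k\}$ produce i.i.d. observations $X_{i1},X_{i2},\dots$ with mean $\mu_i$, and put $S_i(r)=X_{i1}+\dots+X_{ir}$. Fix an index $\star$ with the largest mean, a tolerance $\delta>0$ and a level $\alpha\in(0,1/2)$. The set of *bad* alternatives is
$$\mathcal B=\{i:\mu_i\le\mu_\star-\delta\}.$$
Let $W$ be the selected alternative. The *indifference-zone guarantee* of Bechhofer (1954) is the inequality
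$$\mathbb P(W\in\mathcal B)\le\alpha \tag{1.1}$$
for those mean vectors in which every $i\neq\star$ is bad. The *good selection guarantee*, also called the PAC guarantee, is (1.1) for all mean vectors.

A *pairwise procedure* takes $n_0$ observations from each alternative, and then one more per stage from each alternative that is still active. At stage $r\ge n_0$ it eliminates every active $i$ for which some active $l$ satisfies
$$S_l(r)-S_i(r)>b_{il}(r).\tag{1.2}$$
The boundaries $b_{il}(r)=b_{li}(r)\ge0$ are computed from the first $n_0$ stages by a rule that ignores the names of the alternatives, and they vanish for large $r$. The two standard examples are as follows.

**Paulson's procedure** is designed for normal observations with a common variance $\sigma^2$. For a chosen $\lambda\in(0,\delta)$, it uses
$$b_{il}(r)=(a-\lambda r)_+,\qquad a=\frac{\sigma^2}{\delta-\lambda}\log\frac{k-1}{\alpha}.$$
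If $\sigma^2$ is unknown, then $\sigma^2\log\frac{k-1}\alpha$ is replaced by $\frac{fs^2}{2}\big[(\frac{k-1}{\alpha})^{2/f}-1\big]$. Here $s^2$ is the pooled first-stage variance, with $f=k(n_0-1)$ degrees of freedom.

**The Kim–Nelson (KN) procedure** is designed for normal observations with an arbitrary unknown covariance across alternatives. Let $\nu=n_0-1\ge1$, and let $s_{il}^2$ be the first-stage sample variance of the differences $X_{it}-X_{lt}$. In its standard form, KN uses
$$b_{il}(r)=\frac\delta2\Big(\frac{h^2s_{il}^2}{\delta^2}-r\Big)_+,\qquad h^2=\nu\Big[\Big(\frac{k-1}{2\alpha}\Big)^{2/\nu}-1\Big].\tag{1.3}$$

The indifference-zone proofs for these procedures show that a bad alternative is unlikely to eliminate $\star$. Outside the indifference zone this does not appear to be enough. A slightly worse alternative can eliminate $\star$ with probability close to $1/2$, it can lose in turn to a still worse one, and the losses may add up. Three questions arise:

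1. Do these procedures, as published, have the good selection guarantee?
2. Does the answer depend on the variances being equal?
3. Can the guarantee be obtained without the slack of a union bound, and how many samples does it require?

Sections 1.1, 1.2 and 1.3 state our answers. The proofs are in Sections 2, 3 and 4, respectively.

### 1.1 Good selection

**Assumption 1.** The observations are independent. Those of alternative $i$ have density $e^{\theta_ix-\kappa(\theta_i)}$ with respect to a base measure common to all alternatives, and have finite positive variance.

Under this assumption, the means $\mu_i$ and the natural parameters $\theta_i$ are ordered in the same way.

We regard all observations as generated in advance, whether or not they are taken. Each alternative also carries a random *label*. The labels are i.i.d., independent of the observations, and almost surely distinct, and they serve for tie-breaking and other randomization. The *row* of an alternative consists of its label and its observations. Let $\mathcal F_r$ be generated by all labels and all $X_{it}$ with $t\le r$.

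**Definition 1.** A *symmetric elimination procedure* assigns to each alternative $i$ a stage $\tau_i\in\{1,2,\dots,\infty\}$ and an *eliminator* $e(i)$, with the following properties.

1. For finite $r$, the event $\{\tau_i=r,\ e(i)=l\}$ belongs to $\mathcal F_r$. Almost surely exactly one alternative $W$ has $\tau_W=\infty$, and $e(W)=W$.
2. Almost surely, every $i\ne W$ satisfies
$$\tau_{e(i)}\ge\tau_i\qquad\text{and}\qquad S_{e(i)}(\tau_i)\ge S_i(\tau_i),$$
and iterating $e$ from $i$ leads to $W$.
3. Whenever the labels are distinct, permuting the rows permutes $\tau$ and $e$ accordingly.

The eliminator is only a bookkeeping device. For a given sampling and elimination rule, we may use any choice of $e$ that has these properties.

**Theorem 1.** *Under Assumption 1, every symmetric elimination procedure satisfies*
$$\mathbb P(\mu_W\le t)\le\mathbb P(\mu_{e(\star)}\le t)\qquad\text{for all }t\in\mathbb R .$$

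Thus the losses do not add up. In distribution, the eliminations that follow the loss of $\star$ can only improve on its eliminator.

To apply the theorem to a pairwise procedure, define the *duel* between $i$ and $l$ on their complete observation sequences. It ends at the first $r\ge n_0$ with $|S_i(r)-S_l(r)|>b_{il}(r)$, and the alternative with the larger sum wins.

**Theorem 2.** *Under Assumption 1, every pairwise procedure satisfies*
$$\mathbb P(W\in\mathcal B)\le\mathbb P(\text{some }i\in\mathcal B\text{ wins its duel with }\star).\tag{1.4}$$
*Moreover, for every vector of means,*
$$\mathbb P(W\in\mathcal B)\le\frac{|\mathcal B|}{k-1}\,\alpha\le\alpha$$
*in each of the following cases.*

*(a) Paulson's procedure, for independent normal observations with a common variance, known or unknown.*

*(b) The KN procedure, when the vectors $(X_{1t},\dots,X_{kt})$ are i.i.d. multivariate normal and $\operatorname{Var}(X_{it}-X_{lt})$ is the same positive number for all $i\ne l$.*

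The condition in (b) is known as sphericity. It covers independent sampling with equal variances, as well as common random numbers with equal variances and equal correlations.

### 1.2 Are unequal variances harmless?

KN has the indifference-zone guarantee for every covariance matrix. One might therefore expect that sphericity could be dropped from Theorem 2(b). It cannot, even for independent alternatives.

**Theorem 3.** *Fix $\delta>0$, $\alpha\in(0,1/2)$, $n_0\ge3$, $K\ge1$ and $\beta>0$. For all sufficiently large $k$, there are $k$ independent normal alternatives for which KN satisfies*
$$\mathbb P(\mu_W\le\mu_\star-K\delta)\ge1-\beta .$$
*For $k=100$, $n_0=20$ and $\alpha=0.05$, there are independent normal alternatives for which $\mathbb P(W\in\mathcal B)>0.8$.*

Hence KN has no good selection guarantee in the generality for which it was designed. Uniformly in $k$, the guarantee fails even if $\delta$ is replaced by any fixed multiple of $\delta$.

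### 1.3 Sharp confidence and sample size

Theorem 2 inherits the union bound in the constants of Paulson and KN. Our next result avoids it.

Fix $\gamma>0$. Consider a procedure that removes alternatives one at a time, at finite stopping times $\rho_1\le\dots\le\rho_{k-1}$. Let $A_n$ be the active set just before the $n$th removal. The removed alternative $V_n$ is required to have the smallest sum in $A_n$ at stage $\rho_n$. We assume that $\{\rho_n=r,V_n=i\}\in\mathcal F_r$ and that the rule commutes with permutations of the rows. Put
$$q_n=\frac{e^{\gamma S_{V_n}(\rho_n)}}{\sum_{l\in A_n}e^{\gamma S_l(\rho_n)}},\qquad w_n=\prod_{m\le n}(1-q_m),\qquad w_0=1.$$

**Theorem 4.** *Under Assumption 1, if $w_{k-1}\ge1-\alpha$ almost surely, then for all parameter values*
$$\mathbb P(\theta_W\le\theta_\star-\gamma)\le\alpha .$$
*Conversely, suppose that $\theta_i=\theta_\star-\gamma$ for all $i\ne\star$, and that $w_{k-1}\le\bar w$ almost surely for a constant $\bar w$. Then $\mathbb P(W=\star)\le\bar w$.*

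The two statements together show that the only slack comes from $w_{k-1}$ overshooting $1-\alpha$.

Theorem 4 covers the Bayes-inspired indifference-zone (BIZ) procedure of Frazier (2014) for normal observations with common known variance $\sigma^2$. BIZ takes $\gamma=\delta/\sigma^2$ and a threshold $0<c\le1-(1-\alpha)^{1/(k-1)}$. It gives each active alternative a weight proportional to $e^{\gamma S_i(r)}$, normalized to sum to one. It removes the lightest alternative when that weight is at most $c$. After $n$ removals, it stops and selects the heaviest alternative once that weight is at least $(1-\alpha)/w_n$.

**Corollary 1.** *For independent normal observations with common known variance, BIZ has the good selection guarantee.*

Theorem 1 also has consequences for observations with arbitrary distributions on $[0,1]$, independent across alternatives. First replace each observation $X$ by a Bernoulli$(X)$ draw, which preserves the means. Then order the alternatives at random and run the following *cumulative knockout*. In round $m$, bring every survivor up to a total of
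$$n_m=\Big\lceil\delta^{-2}\log\frac{4^m}{2\alpha}\Big\rceil$$
observations. Pair consecutive survivors, giving the last one a bye if their number is odd. In each pair keep the alternative with the larger cumulative sum, and break ties by position.

**Theorem 5.** *For every $k\ge2$, the cumulative knockout has the good selection guarantee and takes at most $k\delta^{-2}\log(12/\alpha)+k$ observations.*

### 1.4 Related work

Good selection guarantees are classical for single-stage and two-stage procedures (Fabian, 1962; Nelson and Matejcik, 1995). Eckman and Henderson (2018, 2021) survey the known ways of deriving them from indifference-zone guarantees.

For fully sequential elimination, earlier work obtains the guarantee by changing the procedure. Kao and Lai (1980), Edwards (1987), and Zhong and Hong (2018) give variants of Paulson's rule, and Ma and Henderson (2017) design a new rule for the purpose. To our knowledge, the question had remained open for the unmodified procedures of Paulson, Kim and Nelson, and Frazier. One obstacle is that elimination is not monotone: changing the observations of one alternative changes which of its rivals survive to eliminate others.

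Our starting point is the truthfulness proof for the Isotonic Mechanism in Yan, Su and Fan (2023). They compare two rankings that differ by one exchange, match each pair of scores $(x,y)$ with $(y,x)$, and use the fact that in an exponential family the likelihood ratio of the two outcomes is governed by the sign of $(\theta_i-\theta_l)(x-y)$. A sequence of such exchanges then connects any ranking to the true one.

We use the same comparison, but let the data choose the sequence. The exchanged alternatives are consecutive members of the chain $e(\star),e(e(\star)),\dots$, and each exchange is made at the stage when one of them eliminates the other. No monotonicity of the procedure is needed. Exchange arguments in selection theory go back to Bahadur and Goodman (1952), and Gupta and Miescke (1984) used them to study the optimality of natural rules in multistage selection.

The duel estimates in Lemma 2 are those of Paulson (1964), Fabian (1974), and Kim and Nelson (2001); we include short proofs. The weights in Theorem 4 come from Bechhofer, Kiefer and Sobel (1968) and Frazier (2014), who use them inside the indifference zone.

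The order $k\delta^{-2}\log(1/\alpha)$ in Theorem 5 is due to Even-Dar, Mannor and Mansour (2006). Their analysis divides the tolerance $\delta$ among the rounds, as does the knockout analysis of Falahatgar et al. (2017). Theorem 1 makes this division unnecessary. Hassidim, Kupfer and Singer (2020) reach the smaller leading constant $1/2$ asymptotically, for large $k$ and $\alpha\ge1/k$, whereas Theorem 5 holds for every $k$. The reduction to Bernoulli observations is standard; see Agrawal and Goyal (2012).

## 2 Good selection

In this section we prove Theorems 1 and 2.

### 2.1 Preliminaries

Let $\pi_{il}$ be the map on the sample space that exchanges rows $i$ and $l$.

**Lemma 1.** *Under Assumption 1, every nonnegative $\mathcal F_r$-measurable $Y$ satisfies*
$$\mathbb E[Y]=\mathbb E\Big[(Y\circ\pi_{il})\,e^{(\theta_i-\theta_l)(S_l(r)-S_i(r))}\Big].$$

*Proof.* On $\mathcal F_r$, the data have density $\exp\{\sum_j[\theta_jS_j(r)-r\kappa(\theta_j)]\}$ with respect to a product measure that is invariant under $\pi_{il}$. Change variables by $\pi_{il}$. This multiplies the density by the stated factor. $\square$

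**Lemma 2.** *In cases (a) and (b) of Theorem 2, each $i\in\mathcal B$ wins its duel with $\star$ with probability at most $\alpha/(k-1)$.*

*Proof.* The difference $D(r)=S_i(r)-S_\star(r)$ is a Gaussian random walk with drift $-\Delta\le-\delta$. Let $v$ be the variance of one step. The first-stage variance estimates are independent of $(D(r))_{r\ge n_0}$, so we may condition on them.

In case (a), $v=2\sigma^2$. Put $u=(\delta-\lambda)/\sigma^2$. Then $e^{u(D(r)+\lambda r)}$ is a supermartingale with mean at most one. If $i$ wins, then $D(r)+\lambda r>a$ for some $r\ge n_0$. By Ville's inequality this has conditional probability at most $e^{-ua}$. For known variance, $e^{-ua}=\alpha/(k-1)$. For unknown variance, the same value is obtained for $\mathbb Ee^{-ua}$ from $fs^2/\sigma^2\sim\chi_f^2$ and $\mathbb Ee^{-\eta\chi_f^2}=(1+2\eta)^{-f/2}$.

In case (b), suppose that $i$ wins at stage $r$. Then $D(r)>b_{i\star}(r)\ge0$, so by (1.3),
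$$\Delta D(r)+\frac{\Delta^2r}{2}\ge\delta\Big(D(r)+\frac{\delta r}2\Big)\ge\frac{h^2s_{i\star}^2}{2}.$$
The likelihood ratio of drift $-\Delta$ to drift $0$ at stage $r$ is $\exp\{-(\Delta D(r)+\Delta^2r/2)/v\}$. Under drift $0$, alternative $i$ wins with probability $1/2$ by symmetry. Hence it wins with probability at most
$$\tfrac12\,\mathbb E\,e^{-h^2s_{i\star}^2/(2v)}=\tfrac12\big(1+h^2/\nu\big)^{-\nu/2}=\frac{\alpha}{k-1}.\qquad\square$$

### 2.2 Proof of Theorem 1

Define the chain $J_0=\star$, $J_{m+1}=e(J_m)$. By property 2 of Definition 1, it visits distinct alternatives until it reaches $W$, and then it stays there. In particular, $J_k=W$. It therefore suffices to show that, for every nondecreasing $g$ and every $m\ge1$,
$$\mathbb E\,g(\mu_{J_{m+1}})\ge\mathbb E\,g(\mu_{J_m}).\tag{2.1}$$
The theorem then follows by taking $g(x)=\mathbf 1\{x>t\}$ and applying (2.1) for $m=1,\dots,k-1$.

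Fix $m\ge1$. If $J_m\ne J_{m+1}$, then neither of them equals $\star$, because the chain never returns to an alternative it has left. For distinct $i,l\neq\star$ and finite $r$, put
$$E_{il}^r=\{J_m=i,\ J_{m+1}=l,\ \tau_i=r\}.$$
These events have three properties.

(a) $E_{il}^r\in\mathcal F_r$, up to a null set. Indeed, the elimination stages do not decrease along the chain. So $E_{il}^r$ is a finite union of intersections of events $\{\tau_j=r',e(j)=j'\}$ with $r'\le r$.

(b) The exchange $\pi_{il}$ maps $E_{il}^r$ onto $E_{li}^r$. Indeed, it does not move row $\star$. By property 3, the chain for the exchanged data is the original chain with the names $i$ and $l$ interchanged.

(c) On $E_{il}^r$ we have $S_l(r)\ge S_i(r)$, by property 2.

Suppose that $\mu_i>\mu_l$, so that $\theta_i>\theta_l$. Applying Lemma 1 to the indicator of $E_{li}^r$ gives
$$\mathbb P(E_{li}^r)=\mathbb E\Big[\mathbf 1_{E_{il}^r}\,e^{(\theta_i-\theta_l)(S_l(r)-S_i(r))}\Big]\ge\mathbb P(E_{il}^r).\tag{2.2}$$
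In words, a step of the chain from $l$ up to $i$ is at least as likely as a step from $i$ down to $l$.

Now pair each step with its reverse. Steps between alternatives with equal means contribute nothing, so
$$\mathbb E\,g(\mu_{J_{m+1}})-\mathbb E\,g(\mu_{J_m})=\sum_{\substack{i,l\ne\star\\ \mu_i>\mu_l}}\big(g(\mu_i)-g(\mu_l)\big)\sum_{r\ge1}\big(\mathbb P(E_{li}^r)-\mathbb P(E_{il}^r)\big).$$
Every term is nonnegative by (2.2). This proves (2.1), and with it Theorem 1. $\square$

### 2.3 Proof of Theorem 2

We first check Definition 1 for a pairwise procedure, using uniform labels. When $i$ is eliminated, let $e(i)$ be the alternative with the smallest label among the active $l$ that satisfy (1.2).

An active alternative with the largest sum is never eliminated at that stage. Also, every duel ends almost surely, since the boundaries eventually vanish and the observations have positive variance. So exactly one alternative survives, which gives property 1.

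Along a step $i\mapsto e(i)$ with $i\ne W$, either the elimination stage increases, or it stays the same and the sum strictly increases. Hence $e$ has no cycle other than its fixed point $W$, and property 2 holds. Property 3 holds because the boundaries ignore the names of the alternatives.

Theorem 1 with $t=\mu_\star-\delta$ now gives
$$\mathbb P(W\in\mathcal B)\le\mathbb P(e(\star)\in\mathcal B).$$
Suppose that $e(\star)=i\neq\star$. Both alternatives are active at stage $\tau_\star$, so their difference did not cross the boundary at any earlier stage. At stage $\tau_\star$ it crosses in favor of $i$. Thus $i$ wins its duel with $\star$, which proves (1.4).

In case (a), Assumption 1 holds with $\theta_i=\mu_i/\sigma^2$, whether or not the procedure knows $\sigma^2$.

In case (b), KN depends on the data only through the differences $X_{it}-X_{lt}$. These are jointly normal, and by polarization their covariances are determined by their common variance $v$. They therefore have the same joint law as for independent normal alternatives with variance $v/2$ and the same means. So we may assume that Assumption 1 holds.

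In both cases, (1.4) and Lemma 2 give the bound $|\mathcal B|\alpha/(k-1)$. $\square$

## 3 Unequal variances defeat the Kim–Nelson procedure

In this section we prove Theorem 3.

### 3.1 Preliminaries

Fix $k$ and $\varepsilon>0$. For a large integer $M$, take independent normal alternatives with
$$\mu_l=-(l-1)\varepsilon,\qquad\sigma_l=M^l,\qquad l=1,\dots,k.$$

KN uses only the sums $(S_l(r))_{r\ge n_0}$ and the first-stage residuals, and these are independent. We can therefore realize the procedure for all $M$ on one probability space. Let $B_1,\dots,B_k$ be standard Brownian motions and let $R_1,\dots,R_k$ be standard normal vectors in $\mathbb R^\nu$, all independent. Set
$$S_l(r)=\mu_lr+M^{2l}B_l(rM^{-2l}),\qquad s_{il}^2=\frac{\|M^iR_i-M^lR_l\|^2}{\nu}.$$
Also put $T_l=h^2\|R_l\|^2/(\nu\delta^2)$. Then $T_l>0$ almost surely, and $\mathbb E\sqrt{T_l}\le h/\delta$ by Jensen's inequality.

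### 3.2 Proof architecture

A duel between alternatives $i<l$ lasts about $M^{2l}$ stages. For large $M$, the procedure thus becomes a ladder: alternative 1 meets alternative 2, the winner meets alternative 3, and so on. Step 1 makes this precise.

Each challenger is only slightly worse than the preceding ones, so it beats a recent champion with probability near $1/2$. Step 2 deduces that the final champion is very likely one of the last few alternatives, and these are the worst.

### 3.3 Step 1: reduction to a ladder

Fix $i<l$, and divide both time and space by $M^{2l}$. The difference $S_l-S_i$ becomes
$$B_l(t)-(l-i)\varepsilon t-M^{2i-2l}B_i(M^{2l-2i}t),$$
observed on the grid $t\in M^{-2l}\{n_0,n_0+1,\dots\}$. By the strong law for Brownian motion, the last term tends to zero as $M\to\infty$, almost surely and uniformly on bounded intervals. The rescaled boundary converges uniformly to $\frac\delta2(T_l-t)_+$.

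Define the *limit duel* $(i,l)$ by running $Y(t)=B_l(t)-(l-i)\varepsilon t$ until
$$t_{il}=\inf\big\{t:|Y(t)|\ge\tfrac\delta2(T_l-t)\big\}.$$
Alternative $l$ wins if $Y(t_{il})>0$, and otherwise $i$ wins.

Almost surely $Y(T_l)\ne0$, so $0<t_{il}<T_l$ and $Y(t_{il})\ne0$. Before $t_{il}$, the path is strictly inside the boundary. By the strong Markov property, it is strictly outside at times arbitrarily soon after $t_{il}$. The grid becomes dense as $M\to\infty$. It follows that, almost surely, the length of the actual duel divided by $M^{2l}$ converges to $t_{il}$, and for all large $M$ its winner is that of the limit duel.

Consequently, for all large $M$, every duel $(i,l)$ with $i<l$ ends before every duel $(i',l')$ with $i'<l'$ and $l'>l$. In KN, one active alternative eliminates another exactly when their duel ends in its favor. Define $C_1=1$, and let $C_l$ be the winner of the limit duel $(C_{l-1},l)$. By induction on $l$, the first $l-1$ eliminations leave exactly the alternatives $C_l,l+1,\dots,k$. Hence
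$$W=C_k\quad\text{for all large }M,\ \text{almost surely}.\tag{3.1}$$

### 3.4 Step 2: the ladder ends near the bottom

Condition on $T_l$. The outcome of the limit duel $(i,l)$ is then determined by the path of $Y$ on $[0,T_l]$. If $Y$ had no drift, each side would win with probability $1/2$.

On $[0,T]$, the total variation distance between Brownian motions with drifts $0$ and $-x<0$ is $2\Phi(x\sqrt T/2)-1\le x\sqrt{T/(2\pi)}$, where $\Phi$ is the standard normal distribution function. Therefore
$$\mathbb P\big(i\text{ wins the limit duel }(i,i+d)\big)\le\frac12+\frac{d\,\varepsilon h}{\sqrt{2\pi}\,\delta}.$$

For fixed $i$, these duels are independent across $d$, because the duel $(i,l)$ depends only on $(B_l,R_l)$. Let $1\le L<k$. If $C_k=i\le k-L$, then $i$ has beaten all of $i+1,\dots,i+L$. A union bound over $i$ and the AM–GM inequality, together with (3.1), give
$$\lim_{M\to\infty}\mathbb P(W\le k-L)=\mathbb P(C_k\le k-L)\le(k-L)\Big(\frac12+\frac{(L+1)\varepsilon h}{2\sqrt{2\pi}\,\delta}\Big)^L.\tag{3.2}$$
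If $W>k-L$, then $\mu_\star-\mu_W\ge(k-L)\varepsilon$.

For the first claim of Theorem 3, take $\varepsilon=2K\delta/k$ and $L=\lfloor k^{1/3}\rfloor$. Since $\nu\ge2$, (1.3) gives $h=O(k^{1/2})$. Hence $(L+1)\varepsilon h/\delta=O(k^{-1/6})$, and the right side of (3.2) tends to zero as $k\to\infty$. Also, $(k-L)\varepsilon\ge K\delta$ for large $k$. Choosing first $k$ and then $M$ large proves the claim.

For the second claim, $h^2=19(990^{2/19}-1)<20.3$, so $h<4.51$. Take $\varepsilon=\delta/80$ and $L=19$. The right side of (3.2) is then at most $81\cdot0.725^{19}<0.19$, and $(k-L)\varepsilon>\delta$. Hence $\mathbb P(W\in\mathcal B)>0.8$ for large $M$. $\square$

## 4 Sharp confidence and sample size

### 4.1 Proof of Theorem 4

In this proof, let $\mathcal B=\{i:\theta_i\le\theta_\star-\gamma\}$.

**Choice of eliminators.** Enlarge the label of each alternative $l$ by independent standard exponential variables $\zeta_{l1},\dots,\zeta_{l,k-1}$, which the procedure itself does not use. Let $e(V_n)$ minimize $\zeta_{ln}e^{-\gamma S_l(\rho_n)}$ over $l\in A_n\setminus\{V_n\}$.

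Write $Z_n=\sum_{l\in A_n}e^{\gamma S_l(\rho_n)}$. Given the observations and the original labels, $e(V_n)$ equals $l\in A_n\setminus\{V_n\}$ with probability
$$\frac{e^{\gamma S_l(\rho_n)}}{Z_n(1-q_n)}.$$

The eliminator is removed later than $V_n$, if at all, and its sum at stage $\rho_n$ is at least that of $V_n$. Thus Definition 1 is satisfied, and Theorem 1 gives
$$\mathbb P(W\in\mathcal B)\le\mathbb P(e(\star)\in\mathcal B).\tag{4.1}$$

**One removal.** Let $D_n=\{V_n=\star,\ e(\star)\in\mathcal B\}$. Since $w_n=(1-q_n)w_{n-1}$,
$$\mathbb E\Big[\frac{\mathbf 1_{D_n}}{w_{n-1}}\Big]=\sum_{i\in\mathcal B}\sum_{r}\mathbb E\Big[\mathbf 1\{\rho_n=r,\ V_n=\star,\ i\in A_n\}\frac{e^{\gamma S_i(r)}}{Z_nw_n}\Big].$$

Each integrand is $\mathcal F_r$-measurable, and $\rho_n$, $Z_n$ and $w_n$ are unchanged by permutations of the rows. By Lemma 1 with the exchange $\pi_{\star i}$, the $(i,r)$ term equals
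$$\mathbb E\Big[\mathbf 1\{\rho_n=r,\ V_n=i,\ \star\in A_n\}\frac{e^{\gamma S_\star(r)}}{Z_nw_n}\,e^{(\theta_\star-\theta_i)(S_i(r)-S_\star(r))}\Big].$$

On this event $S_i(r)\le S_\star(r)$. Since $\theta_\star-\theta_i\ge\gamma$, the last exponential is at most $e^{\gamma(S_i(r)-S_\star(r))}$. The integrand is therefore at most the indicator times
$$\frac{q_n}{w_n}=\frac1{w_n}-\frac1{w_{n-1}}.$$
Summing over $i$ and $r$ gives
$$\mathbb E\Big[\frac{\mathbf 1_{D_n}}{w_{n-1}}\Big]\le\mathbb E\Big[\mathbf 1\{V_n\in\mathcal B,\ \star\in A_n\}\Big(\frac1{w_n}-\frac1{w_{n-1}}\Big)\Big].\tag{4.2}$$

**Summing over removals.** Let $G_n$ be the complement of $D_1\cup\dots\cup D_n$, with $G_0$ the whole space. On the event in the right side of (4.2), $\star$ survives the first $n$ removals, so $G_n$ occurs. The events $D_n$ are disjoint. All the quantities here are bounded, since $q_n\le1/2$. Hence
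$$\mathbb E\Big[\frac{\mathbf 1_{G_n}}{w_n}\Big]-\mathbb E\Big[\frac{\mathbf 1_{G_{n-1}}}{w_{n-1}}\Big]=\mathbb E\Big[\mathbf 1_{G_n}\Big(\frac1{w_n}-\frac1{w_{n-1}}\Big)\Big]-\mathbb E\Big[\frac{\mathbf 1_{D_n}}{w_{n-1}}\Big]\ge0.\tag{4.3}$$

If $w_{k-1}\ge1-\alpha$, summing (4.3) over $n$ gives
$$1\le\mathbb E\Big[\frac{\mathbf 1_{G_{k-1}}}{w_{k-1}}\Big]\le\frac{\mathbb P(G_{k-1})}{1-\alpha}.$$
Since $G_{k-1}=\{e(\star)\notin\mathcal B\}$, the first claim follows from (4.1).

For the converse, suppose that $\theta_i=\theta_\star-\gamma$ for all $i\ne\star$. Then (4.2) is an equality, and the event on its right side is exactly $G_n$. So (4.3) is also an equality, and $\mathbb E[\mathbf 1\{W=\star\}/w_{k-1}]=1$. This implies $\mathbb P(W=\star)\le\bar w$. $\square$

### 4.2 Proof of Corollary 1

BIZ terminates almost surely. Indeed, while all weights exceed $c$, the differences of the active sums stay in a bounded interval, and a nondegenerate random walk leaves every bounded interval.

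If $k-1$ alternatives are removed by the threshold rule, then $w_{k-1}\ge(1-c)^{k-1}\ge1-\alpha$.

Otherwise BIZ stops after $n<k-1$ removals. Regard the remaining unselected alternatives as removed at that stage, in increasing order of their sums. The corresponding factors $1-q_m$ telescope to the weight of the selected alternative, which is at least $(1-\alpha)/w_n$. So again $w_{k-1}\ge1-\alpha$.

Theorem 4 now applies with $\theta_i=\mu_i/\sigma^2$ and $\gamma=\delta/\sigma^2$. $\square$

### 4.3 Proof of Theorem 5

Generate the random order from uniform labels, and let the eliminator of an alternative be the opponent that beats it. This is a symmetric elimination procedure.

Bernoulli observations with means in $(0,1)$ satisfy Assumption 1, so Theorem 1 gives
$$\mathbb P(W\in\mathcal B)\le\mathbb P(e(\star)\in\mathcal B).$$
This inequality extends to means in $[0,1]$. To see this, replace each $\mu_i$ by $\eta+(1-2\eta)\mu_i$, which preserves their order, keep the set $\mathcal B$ fixed, and let $\eta\downarrow0$. Both probabilities are polynomials in the means.

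Given the labels, the opponent of $\star$ in round $m$ comes from a fixed block of at most $2^{m-1}$ alternatives. For each bad $i$, Hoeffding's inequality for $2n_m$ independent terms gives
$$\mathbb P\big(S_i(n_m)\ge S_\star(n_m)\big)\le e^{-n_m\delta^2}\le2\alpha\,4^{-m}.$$
Hence
$$\mathbb P(e(\star)\in\mathcal B)\le\sum_{m\ge1}2^{m-1}\cdot2\alpha\,4^{-m}=\alpha .$$

It remains to count observations. There are $R=\lceil\log_2k\rceil$ rounds, and round $m$ has $\lceil k/2^{m-1}\rceil\le(k-1)/2^{m-1}+1$ participants, including any bye. Let $m_i$ be the last round in which alternative $i$ participates. Then
$$\sum_im_i\le2(k-1)+R\le\frac{9k}4 .$$
The last step is immediate for $R\le2$, and for $R\ge3$ it uses $k>2^{R-1}\ge4(R-2)$. The total number of observations is therefore
$$\sum_in_{m_i}\le k+\frac k{\delta^2}\Big(\frac94\log4-\log(2\alpha)\Big)\le k+\frac k{\delta^2}\log\frac{12}\alpha.\qquad\square$$

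## 5 Discussion

When all alternatives share one exponential family, a symmetric elimination procedure can be analyzed through a single event, the elimination of the best alternative. This removes the indifference-zone assumption from the guarantees of Paulson, KN and BIZ in the common-variance normal model, at no cost in samples. Theorem 3 shows that some symmetry in the noise is needed: without it, pairwise comparisons that are each correctly calibrated can lead almost surely, in the limit, to a poor selection.

Known unequal variances can be reduced to the symmetric case. For each alternative, average a batch of observations large enough to bring its variance below a common target, and add independent normal noise to reach the target exactly.

Unknown unequal variances raise further questions. The construction in Theorem 3 uses widely separated variances, and we have not determined how the guarantee of KN deteriorates when their ratios are bounded. Corollary 1 also does not cover the version of BIZ that estimates unequal variances from the data. A quantitative form of (2.2) for nearly exchangeable noise would bear on both questions.
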